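\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{Proof}{\noindent{\it Proof:}}{\hspace*{\fill}\rule{2mm}{2mm}\par\medskip}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\rmN}{\mathrm{N}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\rmSp}{\mathrm{Sp}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\sph}[1]{\mathrm{S}^{#1}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
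\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\tphi}{\tilde{\varphi}}
\newcommand{\ev}[1]{\left\langle #1,[M]\right\rangle}

\title{\bf Classification of Gauge Orbit Types\\ for Arbitrary Compact Gauge Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gauge orbit types and their partial ordering are determined for every compact
gauge group $G$ and every closed oriented space-time of dimension $2\le d\le4$,
in terms of the finitely many conjugacy classes of Howe subgroups of $G$.
An orbit type is labelled by a Howe subgroup, a monodromy, a twisted class of
degree two and a family of instanton numbers, subject to explicit equations.
The key step is a formula for fractional instanton numbers that is valid for
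disconnected structure groups. The case $G=\Gtwo$ is worked out completely.
As an application, dimension four is shown to be the exact limit for an
effective classification. For connected $G$, the existence of a stratum with
given stabilizer is decidable if $d\le4$. For every nonabelian connected $G$
it is undecidable in every dimension $d\ge5$.
\end{abstract}

\tableofcontents

\section{Introduction}

The configuration space of a gauge theory is the quotient of the space of
connections by the group of gauge transformations. Different connections have
different stabilizers, and the quotient is stratified by their conjugacy
classes, the orbit types \cite{KR}. Before one can study how the nongeneric
strata affect the classical or the quantum theory, one has to know which of
them are present in a given topological sector.

Rudolph, Schmidt and Volobuev answered this question for $\SU(n)$ over
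orientable space-times of dimension $d\le4$ \cite{RSV}, and they later found the
partial ordering \cite{RSV2}. Hertsch, Rudolph and Schmidt \cite{HRS} treated
$\rmO(n)$, $\SO(n)$ and $\rmSp(n)$ under the additional assumption that
space-time is simply connected. These works classify certain bundle reductions
by means of Postnikov towers, one family of structure groups at a time. To our
knowledge, no classification is available for the exceptional groups, for
general spin or projective groups, or for the orthogonal and symplectic groups
over a general base. The difficulty is that the structure group of a reduction
is often disconnected even when the gauge group is connected. If the base is not
simply connected, the characteristic classes of the reduction then have twisted
coefficients.

We remove both the restriction on the gauge group and the restriction on the
fundamental group. The main result, Theorem \ref{Tmain}, describes the partially
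ordered set of orbit types by explicit cohomological equations, for every compact
$G$ and every closed oriented base of dimension $2$, $3$ or $4$. Its
group-theoretic input is the finite list of centralizers in $G$, which depends
neither on the base nor on the bundle. We then ask whether the bound $d\le4$ can
be removed as well. For an effective classification it cannot: already for
$\SU(2)$ over one fixed $5$-manifold, no algorithm decides which topological
sectors contain a nongeneric stratum (Theorems \ref{Tdec} and \ref{Tundec}).

We build on several known ideas. For connected structure groups, bundles over
$4$-manifolds are described by a flux and by instanton numbers whose fractional
part is a Pontryagin square of the flux; see \cite{DW,Woodward,Witten}.
Disconnected groups are handled through the central cocycle of de Siebenthal
\cite{dS}, which was applied to bundles in \cite{BGGM}. For abelian component
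groups, bundles over $2$-complexes were classified in \cite{Oliveira}. What has
to be added is the relation between flux and instanton numbers in the presence of
monodromy (Theorem \ref{Trel}). The idea of encoding quadratic Diophantine
systems in topological problems is taken from \cite{CKMVW}; see also
\cite{MW,Manin}. We adapt it to closed $5$-manifolds and to all nonabelian
connected groups.

Section \ref{Sot} recalls how orbit types correspond to bundle reductions.
Section \ref{Sgrp} collects the group theory, and Section \ref{Sbun} classifies
bundles with an arbitrary compact structure group. The orbit types are obtained in
Section \ref{Smain} and listed for $\Gtwo$ in Section \ref{SG2}. Section
\ref{Sdim} deals with the bound on the dimension.

\section{Orbit Types and Bundle Reductions}\label{Sot}

Throughout, $M$ is a closed connected oriented smooth manifold of dimension
$d\ge2$, $G$ is a compact Lie group, not necessarily connected, and $P$ is a
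principal $G$-bundle over $M$. Connections and gauge transformations are smooth,
and the latter are viewed as equivariant maps $P\to G$. An {\it orbit type} is the
conjugacy class of the stabilizer of a connection. The set $\OT(P)$ of orbit types
is ordered by $\tau\le\tau'$ iff a representative of $\tau$ contains a
representative of $\tau'$.

Let $\rmC_G$ denote the centralizer and $\rmN_G$ the normalizer in $G$. A {\it Howe
subgroup} is the centralizer of a subset of $G$, or equivalently a subgroup $H$
with $\rmC_G(\rmC_G(H))=H$. A {\it Howe subbundle} is a reduction $Q\subseteq P$ to
a Howe subgroup $H$. It is {\it holonomy-induced} if the structure group of a
connected component of $Q$ has the same centralizer in $G$ as $H$. Let $S(Q)$ be
the group of gauge transformations that are constant on $Q$. Evaluation on $Q$
identifies it with $\rmC_G(H)$.

The following correspondence is due to Kondracki and Rogulski \cite{KR}; see
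\cite[Thm.~3.3]{RSV}. We give the short proof because we allow $G$ to be
disconnected.

\begin{Proposition}\label{Pcorr}
The stabilizers of connections in $P$ are exactly the groups $S(Q)$, where $Q$ is a
holonomy-induced Howe subbundle. For Howe subbundles, $S(Q)\supseteq S(Q')$ iff
$Q\cdot g\subseteq Q'$ for some $g\in G$, and $S(Q)=S(Q')$ iff $Q\cdot g=Q'$ for some
$g\in G$.
\end{Proposition}

\begin{Proof}
A gauge transformation fixes a connection $A$ iff it is constant on a holonomy bundle
$P_A$. Let $H$ be the double centralizer of the holonomy group and put $Q=P_A\cdot H$.
By equivariance, the stabilizer is $S(Q)$. Since $P_A$ is connected, $Q$ is
holonomy-induced. Conversely, since $d\ge2$, a connected component of a given
holonomy-induced $Q$ is the holonomy bundle of some connection
\cite[Ch.~II, Thm.~8.2]{KN}. The stabilizer of this connection is $S(Q)$.

If $Q$ is a Howe subbundle and $y\in Q$, then $\rmC_G(\rmC_G(H))=H$ gives
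\[
Q=\{y'\in P\mid f(y')=f(y)\mbox{ for all }f\in S(Q)\}.
\]
Since $S(Q\cdot g)=S(Q)$, we may translate $Q$ so that it meets $Q'$. The remaining
assertions follow.
\end{Proof}

Conjugating $S(Q)$ by a gauge transformation amounts to moving $Q$ by the
corresponding automorphism of $P$. Two reductions to $H$ are related by such an
automorphism iff they are isomorphic as $H$-bundles. Smooth and continuous
isomorphism classes coincide, so we may work with continuous bundles. For connected
$G$, the orbit types of Sobolev connections are described by the same subbundles
\cite[Thm.~3.3]{RSV}, and our results apply to them as well. We follow the scheme of
\cite{RSV}.

\medskip\noindent{\bf Programme}

\noindent{\bf Step 1}\quad Describe the structure of the Howe subgroups $H$ of $G$.

\noindent{\bf Step 2}\quad Classify the $H$-bundles over $M$.

\noindent{\bf Step 3}\quad Select those that are holonomy-induced subbundles of $P$.

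\noindent{\bf Step 4}\quad Factorize by $G$ and determine the partial ordering.

\section{The Structure of Howe Subgroups}\label{Sgrp}

\begin{Lemma}\label{Lfinite}
The group $G$ has finitely many conjugacy classes of Howe subgroups.
\end{Lemma}

\begin{Proof}
Embed $G$ in $\rmU(N)$. The centralizer of a subset depends only on its linear span,
so it is the centralizer of $N^2$ elements. Thus the Howe subgroups are the isotropy
groups of the conjugation action on the compact manifold $G^{N^2}$. Such an action has
finitely many orbit types \cite[Ch.~IV]{Bredon}.
\end{Proof}

\noindent{\it Remark:} For the classical groups the classes are listed in
\cite{RSV,HRS}; see \cite{Gaetz} for the projective linear groups and Appendix
\ref{AG2} for $\Gtwo$. If $G\subseteq\rmU(N)$ is given by polynomial equations with
algebraic coefficients, the list can in principle be found by a search. Indeed, that
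the centralizers of given tuples in $G^{N^2}$ represent all classes is a first-order
statement over $\RR$. By Tarski's theorem it holds for suitable algebraic tuples and
is decidable for them.

\medskip
Now let $H$ be any compact Lie group, with identity component $H^\circ$ and component
group $\Gamma=H/H^\circ$. Decompose its Lie algebra into centre and simple ideals, and
let $p$ be the universal covering:
\[
\fh=\fz\oplus\bigoplus_{a\in I}\fh_a,\qquad
p:\tH=\fz\times\prod_{a\in I}\tH_a\to H^\circ,\qquad
\Lambda=\ker p=\pi_1(H).
\]
Here $p(t)=\exp(2\pi t)$ for $t\in\fz$. The group $\tH$ is $2$-connected.

Choose a {\it pinning} of each $\fh_a$: a maximal abelian subalgebra, a system of simple
roots, and a standard basis of the subalgebra $\mathfrak{su}(2)$ of each simple root.
The coroot lattice $\sR_a$ and the coweight lattice $\sW_a$ are the kernels of
$t\mapsto\exp(2\pi t)$ on the maximal abelian subalgebra, taken in $\tH_a$ and in the
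adjoint group, respectively. The centre of $\tH_a$ is $Z_a=\sW_a/\sR_a$. Let
$(\cdot,\cdot)_a$ be the invariant scalar product on $\fh_a$ for which the short coroots
have squared length $2$, extended by zero to $\fh$. Then $\sR_a$ is an even lattice and
\begin{equation}\label{Gint}
(\sW_a,\sR_a)_a\subseteq\ZZ.
\end{equation}

The adjoint group acts simply transitively on pinnings. Hence each component
$\gamma\in\Gamma$ contains an element $s(\gamma)$ that preserves the chosen pinning of
$\bigoplus_a\fh_a$, and this element is unique up to the centre $Z(H^\circ)$; cf.\
\cite{dS}. Fix such elements, with $s(1)=1$. Then
\[
\varepsilon(\gamma,\gamma')=s(\gamma)s(\gamma')s(\gamma\gamma')^{-1}\in Z(H^\circ)
\]
is a $2$-cocycle. Conjugation by $s(\gamma)$ defines an action of $\Gamma$ on $H^\circ$,
and hence on $\tH$, on $I$ and on the lattices. We obtain an exact sequence of
$\Gamma$-modules
\begin{equation}\label{Gseq}
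0\to\Lambda\to\tZ\stackrel{p}{\to}Z(H^\circ)\to0,\qquad
\tZ=Z(\tH)=\fz\times Z,\qquad Z=\prod_aZ_a.
\end{equation}
If $H=H^\circ\rtimes\Gamma$ and $\Gamma$ preserves the pinning, we take $s$ to be the
inclusion, so that $\varepsilon=1$.

\section{Principal Bundles with Compact Structure Group}\label{Sbun}

In this section $d\le4$ and $H$ is any compact Lie group. Instanton numbers, and all
conditions on them, are to be omitted if $d<4$.

\subsection{Preliminaries}

Fix a smooth triangulation of $M$ with ordered vertices $0,1,\dots$ and a maximal tree
in its $1$-skeleton. Let $D_\sigma$ be the closed dual cell of a simplex $\sigma$. It has
dimension $d-\dim\sigma$, and its boundary is the union of the $D_{\sigma'}$ with
$\sigma'\supsetneq\sigma$. The cells $D_i$ cover $M$, and $D_i\cap D_j=D_{ij}$. We
describe bundles by transition functions $g_{ij}:D_{ij}\to H$, $i<j$, with
$g_{ij}g_{jk}=g_{ik}$.

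A homomorphism $\rho:\pi_1(M)\to\Gamma$ is the same as a $\Gamma$-valued cocycle
$(\rho_{ij})$ that is trivial on the tree. Let $H_\rho\subseteq H$ be the preimage of
its image, and let $I/\rho$ be the set of orbits of $H_\rho$ on $I$. For a module $A$
over the image of $\rho$, we write $A_\rho$ for the corresponding local coefficient
system. Cochains with these coefficients are equivariant cochains on the covering defined
by $\rho$. Given an invariant bilinear form $b$, the expressions $b(x\cup y)$ and
$b(x\cup_ly)$ denote the cup product and Steenrod's higher products \cite{Steenrod},
formed on the covering with coefficients paired by $b$. They descend to $M$.

A {\it marked} $H$-bundle is one with a chosen connected component of the fibre over the
vertex $0$. Isomorphisms of marked bundles preserve this component.

\subsection{Characteristic Classes for $H$-Bundles}

Let $Q$ be a marked $H$-bundle.

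\paragraph{Monodromy}
Choose local sections over the $D_i$ such that the one over $D_0$ meets the marked
component and such that $g_{ij}$ is $H^\circ$-valued along the tree. They are unique up
to $H^\circ$-valued functions. The components $\rho_{ij}\in\Gamma$ of the $g_{ij}$ define
the monodromy $\rho$. The connected component of $Q$ that contains the marking has
structure group $H_\rho$.

\paragraph{The Class of Degree Two}
Write $g_{ij}=p(\tg_{ij})\,s(\rho_{ij})$ with $\tg_{ij}:D_{ij}\to\tH$, and define
$h_{ijk}$ on $D_{ijk}$ by
\begin{equation}\label{Gh}
\tg_{ij}\;\rho_{ij}(\tg_{jk})\;h_{ijk}=\tg_{ik}.
\end{equation}
The condition $g_{ij}g_{jk}=g_{ik}$ is equivalent to
\begin{equation}\label{Gph}
p(h_{ijk})=\varepsilon(\rho_{ij},\rho_{jk}).
\end{equation}
Hence $h_{ijk}$ is a constant in $\tZ$. Bracketing
$\tg_{ij}\,\rho_{ij}(\tg_{jk})\,\rho_{ik}(\tg_{kl})$ in the two possible ways gives, in
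additive notation,
\[
(\delta h)_{ijkl}=\rho_{ij}(h_{jkl})-h_{ikl}+h_{ijl}-h_{ijk}=0.
\]
Another choice of the lifts $\tg_{ij}$ changes $h$ by the coboundary of a $\Lambda$-valued
cochain. After a change of local sections we can take the lifts
\begin{equation}\label{Ggauge}
\tg'_{ij}=f_i\;\tg_{ij}\;\rho_{ij}(f_j)^{-1}
\end{equation}
with $f_i:D_i\to\tH$, and these give the same $h$. Thus $Q$ determines an element $[h]$ of
\[
F_\rho=\{\,h\in C^2(M,\tZ_\rho)\mid \delta h=0\mbox{ and (\ref{Gph}) holds}\,\}
\big/\,\delta C^1(M,\Lambda_\rho).
\]
This set is nonempty iff the Bockstein image of $\rho^*\varepsilon$ in
$\HH^3(M,\Lambda_\rho)$, taken with respect to (\ref{Gseq}), vanishes. In that case
$\HH^2(M,\Lambda_\rho)$ acts on it simply transitively. The two components of $h$ in
$\tZ=\fz\times Z$ define the {\it magnetic charge} and the {\it flux},
\[
c\in\HH^2(M,\fz_\rho),\qquad w\in\HH^2(M,Z_\rho).
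\]

Let $F$ be the curvature of a connection in $Q$. Take smooth local sections, and let
$t_{ij}$ be the $\fz$-component of $\tg_{ij}$. Then $c$ is represented by $-\delta t$, and
the local connection forms obey $\rho_{ij}(A_j^\fz)-A_i^\fz=2\pi\,\mathrm{d}t_{ij}$. By
the \v{C}ech--de Rham isomorphism,
\begin{equation}\label{GdR}
c=\pm[F^\fz/2\pi].
\end{equation}
The sign will play no role.

\paragraph{Instanton Numbers}
For $O\in I/\rho$, the form $(\cdot,\cdot)_O=\sum_{a\in O}(\cdot,\cdot)_a$ is invariant
under $H_\rho$. It defines the Chern--Weil number
\[
\nu_O=\frac1{8\pi^2}\int_M(F\wedge F)_O.
\]
For $\SU(n)$ this is $-\ev{c_2}$. With our normalization, the instanton number of bundles
over $\sph4$ is an isomorphism $\pi_3(\tH_a)\to\ZZ$ \cite[\S8]{AHS}. We use it to identify
$\pi_3(\tH)$ with the permutation module $\ZZ^I$.

\subsection{Extension of the Structure Group}

Let $\varphi:H\to H'$ be a homomorphism of compact Lie groups, with lift
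$\tphi:\tH\to\tH'$. Objects belonging to $H'$ carry a prime, and $\gamma'$ denotes the image
of $\gamma\in\Gamma$ in $\Gamma'$. Choose $u(\gamma)\in\tH'$ with
\[
\varphi(s(\gamma))=p'(u(\gamma))\,s'(\gamma'),
\]
and put $u_{ij}=u(\rho_{ij})$. Let $\rho'$ be the composite of $\rho$ with
$\Gamma\to\Gamma'$. For $O'\in I'/\rho'$, the pull-back of $(\cdot,\cdot)_{O'}$ to $\fh$ is
$H_\rho$-invariant. The ideals $\fz$ and $\fh_a$ are therefore mutually orthogonal for it,
and on $\bigoplus_a\fh_a$ it equals $\sum_Oj_{O'O}(\cdot,\cdot)_O$. The integer $j_{O'O}$
is the sum of the Dynkin indices of the maps $\fh_a\to\fh'_b$, $b\in O'$, for any one
$a\in O$.

\begin{Lemma}\label{Lext}
If $Q$ has invariants $(\rho,[h],\nu)$, then its extension along $\varphi$ has invariants
$\varphi_*(\rho,[h],\nu)=(\rho',[h'],\nu')$, where
\begin{align}
h'_{ijk}&=\tphi(h_{ijk})\;u_{ik}\;\big(u_{ij}\,\rho'_{ij}(u_{jk})\big)^{-1},\label{Gexth}\\
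\nu'_{O'}&=\sum_{O\in I/\rho}j_{O'O}\,\nu_O+\tfrac12\ev{(\varphi c\cup\varphi c)_{O'}}.
\label{Gextnu}
\end{align}
\end{Lemma}

\begin{Proof}
The extension has transition functions $\varphi(g_{ij})$, with lifts
$\tg'_{ij}=\tphi(\tg_{ij})u_{ij}$. For $y\in\tH$ we have
$\tphi(\gamma(y))=u(\gamma)\,\gamma'(\tphi(y))\,u(\gamma)^{-1}$, because both sides lift the
same homomorphism. Hence
\[
\tg'_{ij}\,\rho'_{ij}(\tg'_{jk})
=\tphi\big(\tg_{ij}\,\rho_{ij}(\tg_{jk})\big)\,u_{ij}\,\rho'_{ij}(u_{jk})
=\tphi(\tg_{ik})\,\tphi(h_{ijk})^{-1}\,u_{ij}\,\rho'_{ij}(u_{jk}).
\]
By (\ref{Gh}), $h'_{ijk}=(u_{ij}\,\rho'_{ij}(u_{jk}))^{-1}\,\tphi(h_{ijk})\,u_{ik}$. This
element is central, so its factors may be permuted cyclically, which gives (\ref{Gexth}).
The induced connection has curvature $\varphi(F)$, and (\ref{GdR}) gives (\ref{Gextnu}).
\end{Proof}

\subsection{The Relation between Flux and Instanton Numbers}

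Fix $O\in I/\rho$, and let $\sR_O$, $\sW_O$, $Z_O$ be the direct sums over $a\in O$. Choose
a cochain $x\in C^2(M,(\sW_O)_\rho)$ whose reduction modulo $\sR_O$ is a cocycle representing
the $Z_O$-component of $w$. Then $v=\delta x$ has values in $\sR_O$.

If the ideals in $O$ are of type $A_{2n}$, put
\begin{equation}\label{Gqodd}
q_O(w)=(n+1)\ev{(x\cup x)_O}\in\QQ/\ZZ.
\end{equation}
Every other connected Dynkin diagram has a vertex fixed by all its automorphisms. Choose one
for each type and direct all edges towards it. Define an integral bilinear form $B$ on
$\sR_O$ by its values on simple coroots:
\[
B(\alpha,\alpha)=\tfrac12(\alpha,\alpha)_O,\qquad
B(\alpha,\beta)=(\alpha,\beta)_O\ \mbox{ if there is an edge }\alpha\to\beta,
\]
and $B(\alpha,\beta)=0$ otherwise. This form is invariant and satisfies
$B+B^{\rm t}=(\cdot,\cdot)_O$. Only these properties will be used. Put
\begin{equation}\label{Gq}
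q_O(w)=\tfrac12\ev{(x\cup x)_O+(x\cup_1v)_O+B(v\cup_2v)}\in\QQ/\ZZ.
\end{equation}
This is a version of the Pontryagin square with local coefficients; cf.\ \cite{Baues}.

\begin{Lemma}\label{Lq}
The cochains evaluated in (\ref{Gqodd}) and (\ref{Gq}), including their prefactors, define
natural operations $\HH^2(X,(Z_O)_\rho)\to\HH^4(X,\QQ/\ZZ)$ for arbitrary complexes $X$. In
particular, $q_O(w)$ does not depend on $x$.
\end{Lemma}

\begin{Proof}
By (\ref{Gint}), the scalar product induces a pairing $Z_O\times Z_O\to\QQ/\ZZ$, and
(\ref{Gqodd}) is an integer multiple of the corresponding cup square. For (\ref{Gq}),
Steenrod's coboundary formula gives, up to the signs of the individual terms,
\begin{align*}
\delta(x\cup x)_O&=(v\cup x)_O+(x\cup v)_O,\\
\delta(x\cup_1v)_O&=(v\cup_1v)_O+(x\cup v)_O+(v\cup x)_O,\\
\delta B(v\cup_2v)&=B(v\cup_1v)+B^{\rm t}(v\cup_1v).
\end{align*}
By (\ref{Gint}), all terms on the right are integral. Their sum is even, because
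$B+B^{\rm t}=(\cdot,\cdot)_O$. So the cochain in (\ref{Gq}) is a cocycle modulo $\ZZ$.
Any two choices of $x$ are the restrictions of one choice on $X\times[0,1]$ to the two ends.
They therefore give cohomologous cocycles. Naturality is clear on singular cochains.
\end{Proof}

\begin{Theorem}\label{Trel}
Let $d=4$. The invariants of every marked $H$-bundle satisfy
\begin{equation}\label{Grel}
\nu_O\equiv q_O(w)\bmod\ZZ\qquad\mbox{for all }O\in I/\rho.
\end{equation}
\end{Theorem}

\begin{Proof}
Pick $a\in O$ and put $\fk=\fh_a$. Consider the finite covering of $M$ whose sheets are the
elements of $O$. Over it, the structure group reduces to the stabilizer of $\fk$, and we
obtain an $\mathrm{Aut}(\fk)$-bundle. By Lemma \ref{Lext} with $u=1$, its flux is the
$a$-component of the pull-back of $w$. Summation over the sheets shows that its numbers $\nu$
and $q(w)$ equal $\nu_O$ and $q_O(w)$. It thus suffices to treat the groups
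$K_\Sigma=K\rtimes\Sigma$, where $K$ is simple and adjoint and $\Sigma$ is a group of
automorphisms preserving the pinning. We drop the index $O$.

For these groups $\varepsilon=1$ and $\Lambda=Z$. The flux is a characteristic class with
local coefficients, namely the obstruction to lifting the structure group to
$\tilde K\rtimes\Sigma$. By Lemma \ref{Lq}, the difference $\nu-q(w)$ is the value of a
homomorphism
\[
\Delta:\HH_4(\rmB K_\Sigma,\ZZ)\to\RR/\ZZ
\]
on the image of $[M]$ under the classifying map. We have to show $\Delta=0$. By transfer,
$\HH_4(\rmB K_\Sigma)$ is generated by the images of the corresponding groups for the Sylow
subgroups of $\Sigma$. Since $\Sigma$ embeds in $S_3$, we may assume that $\Sigma$ is trivial
or of prime order.

Let $T$ be the maximal torus. Let $L\subseteq K$ be generated by $T$ and the root subgroups of
a $\Sigma$-stable set of simple roots, and let $\sR_L$ be its coroot lattice. Put
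$L_\Sigma=L\rtimes\Sigma$.

\medskip\noindent{\it Claim. If $\Sigma$ permutes the remaining simple roots freely, it
suffices to check $\Delta=0$ on bundles that reduce to $L_\Sigma$.}

\medskip
Consider the Serre spectral sequence of $K/L\to\rmB L_\Sigma\to\rmB K_\Sigma$. The flag
manifold $K/L$ is simply connected and has homology in even degrees only. Moreover,
$\HH_2(K/L)=\ker(\pi_1L\to\pi_1K)=\sR/\sR_L$, which is a free $\ZZ\Sigma$-module. The only
possible differential on $\HH_4(\rmB K_\Sigma)$ has values in $\HH_1(\Sigma,\sR/\sR_L)=0$.
Hence $\HH_4(\rmB L_\Sigma)\to\HH_4(\rmB K_\Sigma)$ is onto. Every integral homology class of
degree four is represented by a closed oriented manifold \cite{Thom}. This proves the claim.

\medskip\noindent{\it Case 1: $\Sigma=1$, and $\fk$ is not of type $A_{2n}$.}
Take $L=T$. The class $[h]$ of a $T$-bundle is represented by a cocycle $x$ with values in
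$\pi_1(T)=\sW$. By Lemma \ref{Lext}, the flux of the extension to $K$ is $x$ modulo $\sR$, and
$\nu=\frac12\ev{(x\cup x)}$. Since $v=0$, this agrees with (\ref{Gq}).

\medskip\noindent{\it Case 2: $\Sigma$ has prime order, and $\fk$ is not of type $A_{2n}$.}
Then $\fk$ is simply laced, and the fixed simple roots form a nonempty connected subdiagram.
Let $L$ correspond to these roots, so that the claim applies. The algebra $\fl_1=[\fl,\fl]$ is
simple and has Dynkin index $1$ in $\fk$. Since $\Sigma$ preserves the pinning, it acts trivially
on $\fl_1$. An $L_\Sigma$-bundle therefore induces a bundle with the {\it connected} adjoint
group of $\fl_1$. Let $\nu_1$ and $w_1$ be its invariants.

The cocycle $h$ of the $L_\Sigma$-bundle has values in $\pi_1(L)=\sW/\sR_L$. Lift it to a
$\sW$-valued cochain $x$. Then $v=\delta x$ has values in $\sR_L$. Decompose $x=x_1+x_2$
orthogonally, with $x_1$ in $\fl_1$ and $x_2$ in the centre of $\fl$. Then $x$ lifts the flux of
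the extension to $K_\Sigma$, the cochain $x_1$ lifts $w_1$ and has $\delta x_1=v$, and $x_2$ is a
cocycle representing the magnetic charge. The argument of Case 1 proves formula (\ref{Gq}) for a
connected group of any type and any integral $B$ with $B+B^{\rm t}=(\cdot,\cdot)$. Applying it to
$\fl_1$ and the restriction of $B$, and using (\ref{Gextnu}), we find
\begin{align*}
\nu&=\nu_1+\tfrac12\ev{(x_2\cup x_2)}\\
&\equiv\tfrac12\ev{(x_1\cup x_1)+(x_1\cup_1v)+B(v\cup_2v)+(x_2\cup x_2)}\\
&=\tfrac12\ev{(x\cup x)+(x\cup_1v)+B(v\cup_2v)}.
\end{align*}

\noindent{\it Case 3: $\fk$ is of type $A_{2n}$.}
Put $N=2n+1$. Here $\Sigma$ has order $1$ or $2$ and permutes all simple roots freely, so we can
take $L=T$. As in Case 1, $\nu=\frac12\ev{(x\cup x)}$ for a $\sW$-valued cocycle $x$ lifting the
flux. Since $N(\sW,\sW)\subseteq\ZZ$,
\[
2\big(\nu-q(w)\big)\equiv-N\ev{(x\cup x)}\equiv0\bmod\ZZ.
\]
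By the surjectivity proved above, $2\Delta=0$.

On the other hand, the fibre of $\rmB(\SU(N)\rtimes\Sigma)\to\rmB K_\Sigma$ is $\rmB\ZZ_N$, whose
reduced homology is annihilated by $N$. So every class in $\HH_4(\rmB K_\Sigma)$ has an odd
multiple that comes from $\rmB(\SU(N)\rtimes\Sigma)$. This multiple even comes from $\rmB\SU(N)$,
because $\rmB\SU(N)$ is $3$-connected and $\HH_4(\Sigma,\ZZ)=0$. For $\SU(N)$-bundles, $w=0$ and
$\nu\in\ZZ$. Hence all values of $\Delta$ have odd order, and so $\Delta=0$.
\end{Proof}

\subsection{Classification of $H$-Bundles}

Let $\rmK(M)_H$ be the set of triples $(\rho,[h],\nu)$ that satisfy (\ref{Grel}), where
$\rho\in\mathrm{Hom}(\pi_1(M),\Gamma)$, $[h]\in F_\rho$ and $\nu\in\QQ^{I/\rho}$.

\begin{Theorem}\label{Tbun}
Let $H$ be a compact Lie group and $d\le4$. The invariants $(\rho,[h],\nu)$ define a bijection
from the set of isomorphism classes of marked $H$-bundles over $M$ onto $\rmK(M)_H$.
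\end{Theorem}

\begin{Proof}
By Theorem \ref{Trel}, the invariants lie in $\rmK(M)_H$.

{\it Surjectivity.} Given $\rho$ and $h$, we solve (\ref{Gh}) by induction on the dimension of the
dual cells. Let $\sigma$ be a simplex of positive dimension with first vertex $i$. Suppose that the
$\tg_{jk}$, $j,k\in\sigma$, are defined on $\partial D_\sigma$ and satisfy (\ref{Gh}) there. Since
$\dim D_\sigma\le3$ and $\tH$ is $2$-connected, the $\tg_{ij}$ extend over $D_\sigma$. Define the
remaining functions by $\rho_{ij}(\tg_{jk})=\tg_{ij}^{-1}\tg_{ik}h_{ijk}^{-1}$. They have the
prescribed boundary values, and $\delta h=0$ gives
\[
\rho_{ij}\big(\tg_{jk}\,\rho_{jk}(\tg_{kl})\,h_{jkl}\big)
=\tg_{ij}^{-1}\tg_{il}\,h_{ijk}^{-1}h_{ikl}^{-1}\rho_{ij}(h_{jkl})
=\tg_{ij}^{-1}\tg_{il}\,h_{ijl}^{-1}=\rho_{ij}(\tg_{jl}).
\]
Thus (\ref{Gh}) holds on $D_\sigma$. By (\ref{Gph}), the functions $p(\tg_{ij})s(\rho_{ij})$ define
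a bundle with invariants $\rho$ and $[h]$.

If $d=4$, we can modify this bundle by (\ref{Ggauge}), using maps $f_i:\partial D_i\to\tH$ that
need not extend over $D_i$. This changes neither $\rho$ nor $h$. The new bundle is the connected sum
of the old one with the bundles over $\sph4$ defined by the classes $[f_i]\in\pi_3(\tH)=\ZZ^I$.
Hence, with a suitable orientation convention,
\begin{equation}\label{Gglue}
\nu'_O-\nu_O=\sum_i\sum_{a\in O}[f_i]_a.
\end{equation}
So every $\nu$ allowed by (\ref{Grel}) occurs.

{\it Injectivity.} Let $Q$ and $Q'$ have the same invariants. Choose the lifts $\tg_{ij}$ and
$\tg'_{ij}$ so that their cocycles $h$ are equal. Since $h$ is central, the maps
\[
\tH\to\tH,\qquad y\mapsto\tg'_{ij}\;\rho_{ij}(y)\;\tg_{ij}^{-1},
\]
satisfy the cocycle condition. They define a fibre bundle over $M$ with fibre $\tH$. A section of it
is a family $f_i:D_i\to\tH$ satisfying (\ref{Ggauge}), and so gives an isomorphism of the marked
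bundles $Q$ and $Q'$.

Since the fibre is $2$-connected, a section exists over the dual $3$-skeleton. This settles the case
$d<4$. For $d=4$, the only obstruction is the class of the cochain
$D_i\mapsto[f_i|_{\partial D_i}]$ in
\[
\HH^4(M,\ZZ^I_\rho)\cong\HH_0(M,\ZZ^I_\rho)\cong\ZZ^{I/\rho}.
\]
The first isomorphism is Poincar\'e duality and the second is summation over each orbit. By
(\ref{Gglue}), the obstruction is $\nu'-\nu=0$.
\end{Proof}

\section{Holonomy-Induced Subbundles and Factorization}\label{Smain}

Let $H$ be a Howe subgroup with inclusion $\iota:H\to G$. Define $\rmK(P)_H$ to be the set of
$(\rho,[h],\nu)\in\rmK(M)_H$ such that
\begin{equation}\label{Ghol}
\rmC_G(H_\rho)=\rmC_G(H)
\end{equation}
and such that $\iota_*(\rho,[h],\nu)$, given by Lemma \ref{Lext}, is the triple of invariants of $P$
for one of its finitely many markings.

If $G$ is connected, the invariants of $P$ are a class $[h(P)]\in\HH^2(M,\pi_1(G))$ and one number
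$\nu_b(P)$ for each simple ideal $\fg_b$. The element $u(\gamma)$ is a lift of $s(\gamma)$ to
$\tilde G$, and the second condition reads
\begin{align}
\big[\,\tilde\iota(h_{ijk})\,u_{ik}\,u_{jk}^{-1}\,u_{ij}^{-1}\,\big]&=[h(P)],\label{GP2}\\
\sum_{O\in I/\rho}j_{bO}\,\nu_O+\tfrac12\ev{(c\cup c)_b}&=\nu_b(P)\quad\mbox{for all }b.\label{GP4}
\end{align}
For $g\in G$, let $\varphi_g$ denote conjugation $y\mapsto gyg^{-1}$.

\begin{Theorem}\label{Tmain}
Let $G$ be a compact Lie group and let $P$ be a principal $G$-bundle over a closed connected oriented
manifold $M$ of dimension $2$, $3$ or $4$. Let $H$ run through representatives of the finitely many
conjugacy classes of Howe subgroups of $G$.

{\rm(a)} There is a bijection
\[
\OT(P)\;\cong\;\bigsqcup_H\;\rmK(P)_H\big/\pi_0(\rmN_G(H)),
\]
where the finite group $\pi_0(\rmN_G(H))$ acts by the maps $(\varphi_g)_*$ of Lemma \ref{Lext}. The
orbit type $\tau(H,\ell)$ of a label $\ell\in\rmK(P)_H$ has stabilizer $\rmC_G(H)$.

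{\rm(b)} One has $\tau(H,\ell)\le\tau(H',\ell')$ iff there is $g\in G$ with $gHg^{-1}\subseteq H'$ and
$(\varphi_g)_*\ell=\ell'$.
\end{Theorem}

\begin{Proof}
An $H$-bundle is isomorphic to a reduction of $P$ iff its extension along $\iota$ is isomorphic to $P$.
It is holonomy-induced iff (\ref{Ghol}) holds. By Theorem \ref{Tbun}, applied to both $H$ and $G$, the
set $\rmK(P)_H$ therefore classifies the marked holonomy-induced reductions of $P$ to $H$ up to gauge
transformations.

The map $Q\to Q\cdot g^{-1}$, $y\mapsto y\cdot g^{-1}$, identifies $Q\cdot g^{-1}$ with the extension of
$Q$ along $\varphi_g:H\to gHg^{-1}$. So translation by $\rmN_G(H)$ acts on labels by $(\varphi_g)_*$.
A path of homomorphisms gives isomorphic marked bundles, so this action factors through
$\pi_0(\rmN_G(H))$. The elements of $H$ preserve $Q$ and permute its markings transitively. Now (a)
follows from Proposition \ref{Pcorr}.

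By the same proposition, $\tau(H,\ell)\le\tau(H',\ell')$ iff there are representatives with
$Q\cdot g^{-1}\subseteq Q'$ for some $g$. This holds iff $gHg^{-1}\subseteq H'$ and the extension of $Q$
along $\varphi_g:H\to H'$ is isomorphic to $Q'$. After multiplying $g$ by an element of $H'$, the markings
agree too. This proves (b).
\end{Proof}

\noindent{\it Remarks:}

\noindent 1. For $G=\SU(n)$ the labels translate into those of \cite[Thm.~7.2]{RSV}. In the notation used
there, $\rho$ corresponds to $\xi$ and $[h]$ to the classes $\alpha_i^{(2)}$. A factor $\rmU(k_i)$ with
$k_i>1$ has instanton number
$\ev{\frac{k_i-1}{2k_i}\,\alpha_i^{(2)}\cup\alpha_i^{(2)}-\alpha_i^{(4)}}$.

\noindent 2. Combined with the lists of Howe subgroups in \cite[\S3]{HRS}, the theorem classifies the orbit
types for $\rmO(n)$, $\SO(n)$ and $\rmSp(n)$ with no assumption on $\pi_1(M)$.

\section{Example: Gauge Orbit Types for $\Gtwo$}\label{SG2}

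Let $G=\Gtwo$ and $d=4$. The bundle $P$ is determined by its instanton number $k\in\ZZ$. The group $\Gtwo$
contains $\SO(4)=(\SU(2)_l\times\SU(2)_s)/\ZZ_2$, where the factors belong to a long and a short root. A
subscript on $\rmU(1)$ or $\rmO(2)$ names the factor that contains the identity component. A subscript on
$\rmU(2)$ names its commutator subgroup. There are $20$ classes of Howe subgroups, see Appendix \ref{AG2}.

For $\rho\in\HH^1(M,\ZZ_2)$, let $\ZZ_\rho$ be the twisted integers. For classes of degree two, write $ab$ for
$\ev{a\cup b}$. For $w\in\HH^2(M,\ZZ_2)$, let $\mathfrak P(w)\in\ZZ_4$ be the usual Pontryagin square evaluated
on $[M]$. Let $W$ be the Weyl group, of order $12$. The orbit types are as follows.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
$H$ & stabilizer & labels & condition\\ \hline
$\Gtwo$ & $1$ & one type & \\
$\SU(3)$ & $\ZZ_3$ & one type & \\
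$\SU(2)_l$ & $\SU(2)_s$ & one type & \\
$\SU(2)_s$ & $\SU(2)_l$ & one type & $k\equiv0\bmod3$\\
$\SO(4)$ & $\ZZ_2$ & $w\in\HH^2(M,\ZZ_2)$, $4\nu_s\in\ZZ$ & $4\nu_s\equiv\mathfrak P(w)\bmod4$\\
$\SO(3)$ & $S_3$ & $w\in\HH^2(M,\ZZ_2)$ & $k\equiv\mathfrak P(w)\bmod4$\\
$\rmU(2)_l$ & $\rmU(1)_s$ & $\pm a\in\HH^2(M,\ZZ)$ & \\
$\rmU(2)_s$ & $\rmU(1)_l$ & $\pm a\in\HH^2(M,\ZZ)$ & $k\equiv a^2\bmod3$\\
$\rmU(1)_l$ & $\rmU(2)_s$ & $\pm a\in\HH^2(M,\ZZ)$ & $k=a^2$\\
$\rmU(1)_s$ & $\rmU(2)_l$ & $\pm a\in\HH^2(M,\ZZ)$ & $k=3a^2$\\
$\rmO(2)_l$ & $\rmO(2)_s$ & $\rho\ne0$, $\pm a\in\HH^2(M,\ZZ_\rho)$ & $k=a^2$\\
$\rmO(2)_s$ & $\rmO(2)_l$ & $\rho\ne0$, $\pm a\in\HH^2(M,\ZZ_\rho)$ & $k=3a^2$\\
$T$ & $T$ & $(a,b)\in\HH^2(M,\ZZ)^2/W$ & $k=a^2-ab+b^2$\\
$T\rtimes\ZZ_2$ & $\ZZ_2^2$ & $\rho\ne0$, $(a,b)\in\HH^2(M,\ZZ_\rho)^2/W$ & $k=a^2-ab+b^2$\\
finite & $\rmC_G(H)$ & $N\lhd\pi_1(M)$ with $\pi_1(M)/N\cong H$ & $k=0$
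\end{tabular}
\end{center}
The finite groups in the last row are $1$, $\ZZ_2$, $\ZZ_3$, $S_3$, $\ZZ_2^2$ and $\ZZ_2^3$.

To derive the table, note that every open subgroup of a group in the list is itself a Howe subgroup. So
(\ref{Ghol}) says that $\rho$ is onto. We can take $\varepsilon=1$ throughout, and (\ref{GP2}) is void. For an
ideal $\mathfrak{su}(2)$, (\ref{Grel}) reads $4\nu\equiv\mathfrak P(w)\bmod4$.

It remains to evaluate (\ref{GP4}). The Dynkin indices of $\SU(3)$, $\SU(2)_l$, $\SU(2)_s$ and $\SO(3)$ are $1$,
$1$, $3$ and $4$. In a suitable basis of the coroot lattice, half the squared length is $a^2-ab+b^2$. For
$\SO(4)$ the equation is $k=\nu_l+3\nu_s$, and the congruence for $\nu_l$ follows from that for $\nu_s$. For
$\rmU(2)_l$ and $\rmU(2)_s$, with first Chern class $a$, the equations are $k=\nu+\frac34a^2$ and
$k=3\nu+\frac14a^2$, where $\nu\in\frac14a^2+\ZZ$.

Finally, the normalizer acts on the labels through $\pm1$ for $\rmU(1)$, $\rmO(2)$ and $\rmU(2)$, and through $W$
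for $T$ and $T\rtimes\ZZ_2$. For the finite groups it induces all automorphisms, so only the kernel of $\rho$
matters. In the remaining cases it acts trivially.

\section{Application: Decidability and the Bound $d\le4$}\label{Sdim}

In this section $G$ is connected. We first show that the equations of Theorem \ref{Tmain} can be tested for
solvability.

\begin{Theorem}\label{Tdec}
Fix a compact connected group $G$ and a Howe subgroup $H$. There is an algorithm which, given a triangulated $M$
with $2\le d\le4$ and the invariants of $P$, decides whether $P$ has an orbit type whose stabilizer is conjugate in
$G$ to $\rmC_G(H)$.
\end{Theorem}

\begin{Proof}
We must decide whether $\rmK(P)_H$ is empty. The quotient of $Z(H^\circ)$ by its torsion subgroup is uniquely
divisible, so its second $\Gamma$-cohomology vanishes. We can therefore choose $s$ such that the values of
$\varepsilon$ have finite order. Then all cocycles $h$ take values in a fixed finitely generated $\Gamma$-module
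containing $\Lambda$ with finite index, and our equations involve only finitely many rational data of $G$ and $H$.

There are finitely many $\rho$. Fix one satisfying (\ref{Ghol}). The conditions $\delta h=0$, (\ref{Gph}) and
(\ref{GP2}) are affine in $h$. By linear algebra over $\ZZ$ we find their solutions in $F_\rho$. If there are any,
they form a coset of
\[
A=\ker\big(\HH^2(M,\Lambda_\rho)\to\HH^2(M,\pi_1(G))\big).
\]
This settles the case $d<4$.

Let $d=4$. Since $G$ is connected, it preserves each $\fg_b$. As $H$ is a centralizer, $\fh$ is the direct sum of
the centre of $\fg$ and the algebras $\fh\cap\fg_b$. Consequently, each $\nu_O$ occurs in (\ref{GP4}) for only one
$b$, and
\[
A\otimes\RR=\bigoplus_b\HH^2(M,(\fz\cap\fg_b)_\rho).
\]
This decomposition is defined over $\QQ$. So we can compute a subgroup $\bigoplus_bA_b$ of finite index in $A$,
where $A_b$ is free and maps into the $b$-th summand. After multiplying this subgroup by the order of $Z$, the flux
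$w$ is constant on each of its cosets.

On each of the finitely many cosets, take as integer unknowns the coordinates in the $A_b$ and the integer parts of
the $\nu_O$. For each $b$, (\ref{GP4}) is then a single equation of degree at most two with rational coefficients.
Different $b$ involve disjoint sets of unknowns. By a theorem of Siegel \cite{Siegel} (see also \cite{GS}), the
solvability of one such equation in integers is decidable.
\end{Proof}

In dimension five, the instanton equation becomes a system of $b_1(M)$ equations. We now show that this system can be
arbitrary.

\begin{Lemma}\label{Lmfd}
Let $G_1$ be compact, simple and simply connected, with coroot lattice $\sR$. Let $(a^k_{ij})$, $k=1,\dots,m$, be
integer $N\times N$ matrices. There is a closed connected oriented $5$-manifold $M$ with $\HH^4(M,\ZZ)=\ZZ^m$ such
that:

{\rm(a)} $G_1$-bundles over $M$ correspond bijectively to their characteristic classes $\kappa\in\HH^4(M,\ZZ)$;

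{\rm(b)} the bundle with class $\kappa$ reduces to a maximal torus iff there are $y_1,\dots,y_N\in\sR$ with
\begin{equation}\label{Gsys}
\sum_{i,j}a^k_{ij}\,(y_i,y_j)=\kappa_k,\qquad k=1,\dots,m.
\end{equation}
\end{Lemma}

\begin{Proof}
Let $X$ be the connected sum of $N^2$ copies of $\sph2\times\sph2$, and let $M_0$ be the connected sum of $m$ copies
of $\sph1\times X$. Then $\HH^1(M_0)$ has a basis $t_k$, and $\HH^2(M_0)$ has a basis $e^k_{ij},f^k_{ij}$. Up to order,
the only nonzero triple products of these classes are $\langle t_k\cup e^k_{ij}\cup f^k_{ij},[M_0]\rangle=1$. The map
\[
\theta:\ZZ^N\to\HH^2(M_0),\qquad
\theta(y)=\sum_{i,j,k}\big(a^k_{ij}\,y_i\,e^k_{ij}+y_j\,f^k_{ij}\big),
\]
is split injective. Choose a basis of the annihilator of its image in $\HH_2(M_0)$. These classes are spherical, so by
general position they are represented by disjoint embedded $2$-spheres. Their normal bundles are trivial, because
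$M_0$ is spin. Attaching $3$-handles along them gives an oriented cobordism $V$ from $M_0$ to a manifold $M_1$.

Up to homotopy, $V$ is obtained from either end by attaching $3$-cells. Thus $M_0$, $V$ and $M_1$ have the same
fundamental group, and $\HH^2(V)$ injects into the cohomology of either end. Its image in $\HH^2(M_0)$ is
$\theta(\ZZ^N)$. We check that it maps onto $\HH^2(M_1)$.

The boundary map $\HH_3(V,M_0)\to\HH_2(M_0)$ is injective, so $\HH_3(V)\to\HH_3(V,M_0)$ is zero. Hence so is
$\HH_3(M_1)\to\HH_3(V,M_0)$, and $\HH_3(V,M_0)\to\HH_3(V,\partial V)$ is injective. By Lefschetz duality,
$\HH^3(V,M_1)\to\HH^3(V)$ is injective. This gives the required surjectivity.

Thus $\HH^2(M_1)=\ZZ^N$, and the triple products are those induced by $\theta$, since $[M_0]$ and $[M_1]$ are
homologous in $V$. Moreover, $\HH^4(M_1)\cong\HH_1(M_1)=\ZZ^m$, with coordinates
$\kappa_k=\langle t_k\cup\kappa,[M_1]\rangle$.

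Let $M$ be the connected sum of $M_1$ with the Wu manifold $\SU(3)/\SO(3)$. The latter has no integral cohomology in
degrees $1$, $2$ and $4$, so the above description holds for $M$. Its class $w_3$ has an integral lift, and
$\mathrm{Sq}^2w_3=w_2w_3\ne0$. Hence the first group vanishes in Steenrod's exact sequence \cite{Steenrod}
\[
0\to\HH^5(M,\ZZ_2)/\mathrm{Sq}^2\HH^3(M,\ZZ)\to[M,\sph4]\to\HH^4(M,\ZZ)\to0.
\]
The group $\pi_4(G_1)$ is zero unless $G_1$ is symplectic, and then it is generated by $\pi_4(\rmSp(1))$. So the
generator $\sph4\to\rmB G_1$ is a $5$-equivalence, and $[M,\sph4]\to[M,\rmB G_1]$ is onto. This proves (a).

A bundle with the maximal torus of $G_1$ as structure group is given by $x\in\HH^2(M,\sR)=\sR^N$, that is, by a tuple
$(y_1,\dots,y_N)$. Since $\HH^4(M,\ZZ)$ is torsion-free, Chern--Weil theory shows that its extension to $G_1$ has class
$\frac12(x\cup x)$. By the definition of $\theta$, the coordinates of this class are the left hand sides of
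(\ref{Gsys}). Now (b) follows from (a).
\end{Proof}

\begin{Theorem}\label{Tundec}
Let $G$ be compact, connected and nonabelian, and let $G_1$ be a simple factor of its universal covering group. Let
$\mathcal E\subseteq\NN$ be recursively enumerable. There are a closed connected oriented $5$-manifold $M$ with property
{\rm(a)} of Lemma \ref{Lmfd} and classes $\kappa,\kappa'\in\HH^4(M,\ZZ)$ such that the following holds. If $P_n$ is the
extension to $G$ of the $G_1$-bundle with class $\kappa+n\kappa'$, then
\[
P_n\mbox{ has an orbit type whose stabilizer is a maximal torus of }G
\iff n\in\mathcal E.
\]
For $d>5$, the same holds for the pull-backs of the $P_n$ to $M\times\sph{d-5}$. In particular, Theorem \ref{Tdec} fails
for $G$ in every dimension $d\ge5$, even over a fixed manifold.
\end{Theorem}

\begin{Proof}
A maximal torus $T$ is connected and is its own centralizer. By Proposition \ref{Pcorr}, it occurs as a stabilizer iff
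the bundle reduces to $T$. As a $G_1$-space, $G/T$ is the product of the flag manifold of $G_1$ and a space with trivial
action. So $P_n$ reduces to $T$ iff the $G_1$-bundle reduces to a maximal torus. By Lemma \ref{Lmfd}, it suffices to find
a system (\ref{Gsys}) with right hand side $\kappa+n\kappa'$ that is solvable iff $n\in\mathcal E$.

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is an integer polynomial $f$ such that
$n\in\mathcal E$ iff $f(n,\xi_2,\xi_3,\dots)$ has an integer zero. Introduce an unknown $\xi_1$ with the equation
$\xi_1=n$, and further unknowns for products, to obtain a system of degree at most two. Multiply its linear terms by a new
unknown $\xi_0$ and add the equation $\xi_0^2=1$. This does not affect solvability, since all signs can be reversed
simultaneously. We arrive at a system
\begin{equation}\label{Gdio}
\sum_{i,j}c^k_{ij}\,\xi_i\xi_j=b_k+nb'_k
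\end{equation}
with integer coefficients that is solvable in integers iff $n\in\mathcal E$.

Let $\alpha_1,\dots,\alpha_r$ be a basis of $\sR$. The vectors of $\sR$ orthogonal to $\alpha_2,\dots,\alpha_r$ form an
infinite cyclic group. Let $\mu$ be the squared length of a generator. For unknowns $z_1,\dots,z_r,y_0,y_1,\ldots\in\sR$,
consider the system
\[
(z_a,z_b)=(\alpha_a,\alpha_b),\qquad (y_i,z_a)=0\ \ (a\ge2),\qquad
\sum_{i,j}c^k_{ij}\,(y_i,y_j)=\mu\,(b_k+nb'_k).
\]
It has the form (\ref{Gsys}). The first equations say that $\alpha_a\mapsto z_a$ is an isometry of $\sR$ into itself,
hence an automorphism. The second then say that $y_i=\xi_iy$, with integers $\xi_i$ and one vector $y$ of squared length
$\mu$. The third become (\ref{Gdio}). This proves the assertion for $d=5$.

Since $M$ is a retract of $M\times\sph{d-5}$, the pull-back of $P_n$ reduces to $T$ iff $P_n$ does. For the last assertion,
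choose $\mathcal E$ nonrecursive.
\end{Proof}

\noindent{\it Remarks:}

\noindent 1. Every proper Howe subgroup of $\SU(2)$ lies in a maximal torus. So for $G=\SU(2)$, the gauge orbit space of
$P_n$ has a nongeneric stratum iff $n\in\mathcal E$.

\noindent 2. Theorem \ref{Tundec} does not rule out a description by equations for $d\ge5$. It rules out a procedure for
deciding whether they have a solution. However, ordinary characteristic classes also cease to separate orbit types at
$d=5$. Since $\pi_4(\rmU(2))=\ZZ_2$ and $\pi_4(\SU(3))=0$, the trivial $\SU(3)$-bundle over $\sph5$ has a trivial and a
nontrivial reduction to the Howe subgroup $\rmU(2)$. They give two orbit types, although $\HH^5(\rmB\rmU(2))$ vanishes for
all coefficients.

\section{Summary}

For an arbitrary compact gauge group and a closed oriented space-time of dimension $2$, $3$ or $4$, the orbit types are
labelled by symbols $[H;\rho,[h],\nu]$. Here $H$ is a Howe subgroup, $\rho:\pi_1(M)\to\pi_0(H)$ is a monodromy, and $[h]$
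is a twisted class of degree two. In dimension four there is also one instanton number $\nu_O$ for each monodromy orbit of
simple factors of $H$. These data obey the congruence (\ref{Grel}), the holonomy condition (\ref{Ghol}) and the condition
that they reproduce the invariants of $P$. For connected $G$, the latter consists of (\ref{GP2}) and (\ref{GP4}). The
formulae of Lemma \ref{Lext} give both the identifications among the symbols and their partial ordering.

For connected $G$, the occurrence of a given stabilizer is decidable in these dimensions. If $G$ is nonabelian, it is
undecidable in all higher dimensions.

Two things have not been done here. We have not tabulated the Howe subgroups of the spin groups or of the exceptional groups
other than $\Gtwo$; for these, Theorem \ref{Tmain} reduces the classification to that finite group-theoretic list. We have
also kept the orientability assumption of \cite{RSV,HRS}. Without it, the obstruction group in the proof of Theorem
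\ref{Tbun} may have $2$-torsion, which instanton numbers do not detect.

\appendix
\section{The Howe Subgroups of $\Gtwo$}\label{AG2}

Write $\rmC$ for the centralizer in $\Gtwo$. We use the standard list of centralizers of elements, which can be read off
from the extended Dynkin diagram. For $y\ne1$, the group $\rmC(y)$ is conjugate to $\SO(4)$, $\SU(3)$, $\rmU(2)_l$,
$\rmU(2)_s$ or $T$. The first case occurs exactly for involutions. In the second case $y$ generates the centre of $\SU(3)$,
and we call $y$ {\it special}. A maximal torus lies in only one such $\SU(3)$, the one given by the long roots. Hence
commuting special elements generate the same group.

\begin{Proposition}
Up to conjugacy and interchange of the members, the pairs $(H,\rmC(H))$ of Howe subgroups of $\Gtwo$ are
\begin{gather*}
(1,\Gtwo),\quad(\ZZ_2,\SO(4)),\quad(\ZZ_3,\SU(3)),\quad(S_3,\SO(3)),\quad
(\ZZ_2^2,T\rtimes\ZZ_2),\quad(\ZZ_2^3,\ZZ_2^3),\quad(T,T),\\
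(\rmU(1)_l,\rmU(2)_s),\quad(\rmU(1)_s,\rmU(2)_l),\quad
(\rmO(2)_l,\rmO(2)_s),\quad(\SU(2)_l,\SU(2)_s).
\end{gather*}
Here $\SO(3)\subset\SU(3)$, and $\ZZ_2$ acts on $T$ by inversion.
\end{Proposition}

\begin{Proof}
Let $S=\rmC(H)$, and suppose that $H$ and $S$ are both nontrivial. Their intersection is the centre of either.

Suppose first that $H\cap S$ contains an element $y\ne1$. Then $H,S\subseteq\rmC(y)$, and the centre of $\rmC(y)$ lies in
$H\cap S$. This centre contains an involution unless $y$ is special. So $H$ and $S$ are mutual centralizers in $\SO(4)$ or
in $\SU(3)$. Conversely, mutual centralizers in one of these groups contain its centre, and hence are mutual centralizers in
$\Gtwo$. The lists for $\SU(3)$ \cite[Thm.~4.3]{RSV} and $\SO(4)$ \cite[Ex.~3.1, Prop.~3.8]{HRS} give all the stated pairs
except $(1,\Gtwo)$ and $(S_3,\SO(3))$.

Now suppose that $H\cap S=1$. Then both groups have trivial centre and are nonabelian. They cannot both contain special
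elements, so we may assume that $S$ contains none. For $1\ne y\in S$, the group $\rmC(y)$ contains $H$. It is therefore
$\SO(4)$ or $\rmU(2)$, and its centre lies in $S$. Thus $S$ contains an involution $z$. As $z$ is not central in $S$, there
is a second involution $z'\in S$. Both normalize $\rmC(zz')$, so both commute with the unique involution in its centre. Hence
$S$ contains a group $\ZZ_2^2$.

The centralizer of this group is $\mathrm S(\rmO(2)\times\rmO(2))=T\rtimes\ZZ_2$. So $H=A\rtimes\langle\sigma\rangle$, where
$1\ne A\subseteq T$ and the involution $\sigma$ inverts $T$. Since $H$ has trivial centre, $A$ contains no involution. It is
thus finite of odd order. For $1\ne y\in A$, the centre of $\rmC(y)$ lies in the finite group $H$, so $y$ is special. Hence
$A=\ZZ_3$ and $H=S_3$, and this group is unique up to conjugacy. The involution $\sigma$ acts on $\rmC(A)=\SU(3)$ inverting a
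maximal torus, so its fixed group is $S=\SO(3)$.

Conversely, this $\SO(3)$ is a Howe subgroup with trivial centre. By what we have just shown, its centralizer is $S_3$.
\end{Proof}

\begin{thebibliography}{99}\small
\bibitem{AHS} M.F. Atiyah, N.J. Hitchin, I.M. Singer: Self-duality in four-dimensional Riemannian geometry.
Proc. Roy. Soc. London A {\bf 362} (1978) 425--461.
\bibitem{BGGM} G. Barajas, O. Garc\'ia-Prada, P.B. Gothen, I. Mundet i Riera: Non-connected Lie groups, twisted
equivariant bundles and coverings. arXiv:2208.09022.
\bibitem{Baues} H.-J. Baues: {\it Combinatorial Homotopy and 4-Dimensional Complexes}. De Gruyter, 1991.
\bibitem{Bredon} G.E. Bredon: {\it Introduction to Compact Transformation Groups}. Academic Press, 1972.
\bibitem{CKMVW} M. \v{C}adek, M. Kr\v{c}\'al, J. Matou\v{s}ek, L. Vok\v{r}\'inek, U. Wagner: Extendability of continuous
maps is undecidable. Discrete Comput. Geom. {\bf 51} (2014) 24--66.
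\bibitem{DW} A. Dold, H. Whitney: Classification of oriented sphere bundles over a 4-complex.
Ann. of Math. {\bf 69} (1959) 667--677.
\bibitem{Gaetz} M. Gaetz: Dual pairs in $PGL(n,\mathbb C)$. arXiv:2410.09625.
\bibitem{GS} F. Grunewald, D. Segal: How to solve a quadratic equation in integers.
Math. Proc. Cambridge Philos. Soc. {\bf 89} (1981) 1--5.
\bibitem{HRS} A. Hertsch, G. Rudolph, M. Schmidt: Gauge orbit types for theories with classical compact gauge group.
arXiv:0812.0228.
\bibitem{KN} S. Kobayashi, K. Nomizu: {\it Foundations of Differential Geometry}, Vol.~I. Interscience, 1963.
\bibitem{KR} W. Kondracki, J. Rogulski: On the stratification of the orbit space for the action of automorphisms on
connections. Dissertationes Math. {\bf 250} (1986).
\bibitem{Manin} F. Manin: Rational homotopy type and computability. arXiv:2007.10632.
\bibitem{MW} F. Manin, S. Weinberger: Algorithmic aspects of immersibility and embeddability. arXiv:1812.09413.
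\bibitem{Mat} Yu.V. Matiyasevich: {\it Hilbert's Tenth Problem}. MIT Press, 1993.
\bibitem{Oliveira} A. Oliveira: Principal bundles on 2-dimensional CW-complexes with disconnected structure group.
arXiv:2012.02730.
\bibitem{RSV} G. Rudolph, M. Schmidt, I.P. Volobuev: Classification of gauge orbit types for $\SU n$-gauge theories.
arXiv:math-ph/0003044.
\bibitem{RSV2} G. Rudolph, M. Schmidt, I.P. Volobuev: Partial ordering of gauge orbit types for $\SU n$-gauge theories.
J. Geom. Phys. {\bf 42} (2002) 106--138.
\bibitem{dS} J. de Siebenthal: Sur les groupes de Lie compacts non connexes. Comment. Math. Helv. {\bf 31} (1956) 41--89.
\bibitem{Siegel} C.L. Siegel: Zur Theorie der quadratischen Formen.
Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1972) 21--46.
\bibitem{Steenrod} N.E. Steenrod: Products of cocycles and extensions of mappings. Ann. of Math. {\bf 48} (1947) 290--320.
\bibitem{Thom} R. Thom: Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables.
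Comment. Math. Helv. {\bf 28} (1954) 17--86.
\bibitem{Witten} E. Witten: Supersymmetric index in four-dimensional gauge theories. arXiv:hep-th/0006010.
\bibitem{Woodward} L.M. Woodward: The classification of principal $PU_n$-bundles over a 4-complex.
J. London Math. Soc. (2) {\bf 25} (1982) 513--524.
\end{thebibliography}

\end{document}
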